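# Accelerating black holes with scalar hair in $\mathcal N=2$ gauged supergravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct charged C-metrics in four-dimensional $\mathcal N=2$ gauged supergravity with any number of vector multiplets and prepotential proportional to $\prod_I (X^I)^{2w_I}$, where the weights $w_I$ are arbitrary positive numbers with unit sum. We determine exactly which of them are black holes with a compact horizon. The family contains neutral accelerating black holes with scalar hair if and only if some subset of the weights has a sum strictly between $1/2$ and $3/4$, and we list all of them. This overturns the conclusion of Nozawa and Torii that their neutral C-metric always has a naked singularity. With charges, the black hole conditions reduce to linear inequalities, and the ordering of the horizons is the same in every model. None of these black holes is free of conical singularities. We also obtain Killing spinors, and supersymmetric black holes with a spindle horizon and no acceleration horizon.

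## I. Introduction

Gauged supergravity provides exact anti-de Sitter (AdS) solutions supported by a scalar field alone [1,2]. A simple example is the $\mathcal N=2$ model with one vector multiplet and dilaton coupling $\alpha$. For $1/\sqrt3<\alpha<\sqrt3$ and $\alpha\ne1$, it admits a neutral spherical black hole with scalar hair [3]. It is natural to ask whether such a black hole can be accelerated.

In vacuum, uniform acceleration is described by the C-metric [4], whose AdS version is well understood [5,6]. Generalizations are known with massless dilatons [7,8] and with a conformally coupled scalar [9]. Lü and Vázquez-Poritz found charged C-metrics in the gauged STU model and in the one-multiplet model with arbitrary $\alpha$ [10]. The STU solution has recently been extended to include rotation and eight charges [11].

Nozawa and Torii [12] found a second family in the one-multiplet model, which reduces to the black hole of [3] at zero acceleration and charge. They concluded that its singularity is always naked in the neutral case, so that the limit of zero acceleration is discontinuous. This conclusion is repeated in [13]. For the charged solution they established the existence of black holes at $\alpha=1/\sqrt3$ with one charge, and examined other couplings numerically.

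In this paper we extend both families to an arbitrary monomial prepotential, and we solve the horizon problem for the whole extended family. The main tool is that one function controls both the axes and the horizons. Although it involves arbitrary real powers, it has at most three critical points in the physical range, like a quartic. We find that neutral accelerating black holes do exist, and for one multiplet they occur for exactly the couplings of [3]. We also prove that a conical singularity is unavoidable.

The paper is organized as follows. Section II introduces the model. Section III presents the solution, verifies the field equations and compares it with earlier work. Section IV classifies the black holes, and section V summarizes the results. Supersymmetry is treated in the appendix. We set $8\pi G=1$.

## II. Fayet-Iliopoulos gauged supergravity

We use the conventions of [12,14]. With $n_V$ vector multiplets, the bosonic fields are the metric, complex scalars $\tau^i$ ($i=1,\dots,n_V$) and abelian field strengths $F^I$ ($I=0,\dots,n_V$). The Lagrangian is

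$$
\mathcal L=\tfrac12(R-2V)\star1-g_{i\bar j}\,d\tau^i\wedge\star d\bar\tau^{\bar j}+\tfrac12I_{IJ}F^I\wedge\star F^J+\tfrac12R_{IJ}F^I\wedge F^J ,
\tag{2.1}
$$

with $V=-2g_Ig_J(I^{IJ}+8\bar X^IX^J)$ and Fayet-Iliopoulos constants $g_I>0$.

The couplings follow from a prepotential $\mathsf F(X)$. The section $(X^I,\mathsf F_I=\partial_I\mathsf F)$ is normalized by $X^I\bar{\mathsf F}_I-\mathsf F_I\bar X^I=i$. The matrix $\mathcal N_{IJ}=R_{IJ}+iI_{IJ}$ is defined by $\mathsf F_I=\mathcal N_{IJ}X^J$ and $\mathcal D_{\bar j}\bar{\mathsf F}_I=\mathcal N_{IJ}\mathcal D_{\bar j}\bar X^J$. The scalar metric is $g_{i\bar j}=-2I_{IJ}\mathcal D_iX^I\mathcal D_{\bar j}\bar X^J$.

### A. Model

We take

$$
\mathsf F=-\frac i4\prod_I (X^I)^{2w_I},\qquad w_I>0,\qquad \sum_Iw_I=1 ,
\tag{2.2}
$$

and write $\langle f\rangle=\sum_Iw_If_I$ for weighted averages. The STU model has four weights equal to $1/4$. The model of [12] has

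$$
w_0=\frac1{1+\alpha^2},\qquad w_1=\frac{\alpha^2}{1+\alpha^2}.
\tag{2.3}
$$

Under complex conjugation of the scalars, $R_{IJ}$ is odd and the other couplings are even. The scalars can therefore be taken real whenever $F^I\wedge F^J=0$. Write $X^I=X_I=e^{\sigma_I}$. The normalization condition becomes $\langle\sigma\rangle=0$, and $\mathsf F_I=-iw_I/(2X_I)$ gives $\mathcal N_{IJ}=-iw_I\delta_{IJ}/(2X_I^2)$.

A constant rescaling of the fields sets $g_I=gw_I/2$. With $\mathcal F^I=d\mathcal A^I=F^I/2$, the Lagrangian density is

$$
\tfrac12R-\langle(\partial\sigma)^2\rangle-\tfrac12\langle X^{-2}\mathcal F_{\mu\nu}\mathcal F^{\mu\nu}\rangle-V,
\tag{2.4}
$$

$$
V=g^2U(X),\qquad U(X)=\langle X^2\rangle-4\langle X\rangle^2 .
\tag{2.5}
$$

The point $X_I=1$ is an AdS vacuum of radius $1/g$. To treat magnetic and electric solutions together, we allow the more general potential

$$
V=\lambda\,U(X)+\tilde\lambda\,U(X^{-1}),\qquad \lambda+\tilde\lambda=g^2>0 .
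\tag{2.6}
$$

For a single scalar, potentials of this type go back to [1].

The field equations are $d(X_I^{-2}\star\mathcal F^I)=0$,

$$
R_{\mu\nu}=2\langle\partial_\mu\sigma\,\partial_\nu\sigma\rangle+2\big\langle X^{-2}\big(\mathcal F_{\mu\rho}\mathcal F_\nu{}^\rho-\tfrac14g_{\mu\nu}\mathcal F^2\big)\big\rangle+Vg_{\mu\nu},
\tag{2.7}
$$

and

$$
\Box\sigma_I+\mathcal E_I-\lambda\big(X_I^2-4\langle X\rangle X_I\big)+\tilde\lambda\big(X_I^{-2}-4\langle X^{-1}\rangle X_I^{-1}\big)\simeq0 .
\tag{2.8}
$$

Here $\mathcal E_I=\frac12X_I^{-2}\mathcal F^I_{\mu\nu}\mathcal F^{I\mu\nu}$. The symbol $\simeq$ means equality up to terms independent of $I$. Such terms are absorbed by the Lagrange multiplier for $\langle\sigma\rangle=0$.

## III. Multi-scalar C-metric solution

Choose linear functions $h_I$ and a polynomial $P$ of degree at most four,

$$
h_I(z)=r_I+s_Iz,\qquad H(z)=\prod_Ih_I(z)^{2w_I},\qquad P(z)=\sum_{k=0}^4p_kz^k .
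\tag{3.1}
$$

On an interval where all $h_I$ are positive, the solution is

$$
ds^2=\frac{H(x)H(y)}{(x-y)^2}\left[-\frac{Y(y)}{H(y)^2}dt^2+\frac{dy^2}{Y(y)}+\frac{dx^2}{G(x)}+\frac{G(x)}{H(x)^2}d\varphi^2\right],
\tag{3.2}
$$

$$
X_I=\frac{h_I(y)}{h_I(x)}\sqrt{\frac{H(x)}{H(y)}},\qquad \mathcal F^I=\frac{q_I}{h_I(x)^2}\,dx\wedge d\varphi ,
\tag{3.3}
$$

with

$$
Y=P+\tilde\lambda H^2,\qquad G=-P+\lambda H^2,\qquad q_I^2=s_I^4P(-r_I/s_I).
\tag{3.4}
$$

The last expression is a polynomial in $(r_I,s_I)$, equal to $p_4r_I^4$ when $s_I=0$. It must be nonnegative for every $I$, and this is the only restriction on $P$.

The family is preserved by a simultaneous Möbius transformation of $x$ and $y$ with unit determinant. If $j$ is its denominator, then $h_I$, $H$ and $P$ are multiplied by $j$, $j^2$ and $j^4$ respectively. Constant rescalings of the $h_I$ are absorbed into $P$, $q_I$, $t$ and $\varphi$. A generic local solution thus depends on $n_V+3$ parameters.

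### A. Field equations

By continuity we may assume $s_I\neq0$. Define

$$
e_I=-\frac{r_I}{s_I},\qquad \xi_I=\frac1{x-e_I},\qquad \eta_I=\frac1{y-e_I},\qquad a=\langle\xi\rangle,\qquad b=\langle\eta\rangle ,
$$

together with $D=x-y$, $\rho=\sqrt{H(x)/H(y)}$ and $J=D^4/[H(x)H(y)]$. Then $H'(x)=2aH(x)$, $H'(y)=2bH(y)$ and $\eta_I-\xi_I=D\xi_I\eta_I$. We also have

$$
X_I=\rho(1-D\xi_I),\qquad X_I^{-1}=\rho^{-1}(1+D\eta_I),\qquad d\sigma_I=(a-\xi_I)dx+(\eta_I-b)dy,
\tag{3.5}
$$

$$
\mathcal E_I=JP(e_I)\xi_I^2\eta_I^2,\qquad \Box f=J\left[\partial_x\frac{G\,\partial_xf}{D^2}+\partial_y\frac{Y\partial_yf}{D^2}\right].
\tag{3.6}
$$

The Maxwell equations hold because $X_I^{-2}\star\mathcal F^I=\pm q_I\,dt\wedge dy/h_I(y)^2$ is closed.

For the other equations we need two identities:

$$
\partial_x\frac{P(x)\xi_I}{D^2}+\partial_y\frac{P(y)\eta_I}{D^2}=p_4-P(e_I)\xi_I^2\eta_I^2 ,
\tag{3.7}
$$

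$$
\partial_x\frac{P(x)}{D^3}+\partial_y\left[\frac{P(y)}{D^3}+\frac{P'(y)}{2D^2}\right]=p_4 .
\tag{3.8}
$$

To prove (3.7), write $P(z)=P(e_I)+(z-e_I)C_I(z)$, where $C_I$ has cubic coefficient $p_4$. The constant term contributes $-P(e_I)(\eta_I-\xi_I)^2/D^2$. The rest contributes

$$
\frac{C_I'(x)+C_I'(y)}{D^2}-\frac{2[C_I(x)-C_I(y)]}{D^3}=p_4 .
$$

Equation (3.8) follows by expanding $P(x)$ in powers of $D$.

Consider first the scalar equations. We have $\Box\sigma_I\simeq J[-\partial_x(G\xi_I/D^2)+\partial_y(Y\eta_I/D^2)]$, which is linear in $P$, $\lambda$ and $\tilde\lambda$. By (3.7), the $P$ term is $\simeq-\mathcal E_I$. The $\lambda$ term is

$$
\lambda\rho^2\big(D^2\xi_I^2+2D\xi_I-4aD^2\xi_I\big)\simeq\lambda\big(X_I^2-4\langle X\rangle X_I\big),
$$

and the $\tilde\lambda$ term is

$$
-\tilde\lambda\rho^{-2}\big(D^2\eta_I^2-2D\eta_I-4bD^2\eta_I\big)\simeq-\tilde\lambda\big(X_I^{-2}-4\langle X^{-1}\rangle X_I^{-1}\big).
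$$

This proves (2.8).

We turn to the five nontrivial Einstein equations. Write the metric as $\omega^{-2}\hat g$, where $\omega=D/\sqrt{H(x)H(y)}$ and $\hat g$ is the product metric in the bracket of (3.2). Up to terms that are pure trace on each factor, $R_{\mu\nu}=2\omega^{-1}\hat\nabla_\mu\hat\nabla_\nu\omega$. The Maxwell and potential terms in (2.7) are also pure trace on each factor. The equations for $R_{xy}$, $R^x{}_x-R^\varphi{}_\varphi$ and $R^y{}_y-R^t{}_t$ therefore read

$$
\frac{\omega_{xy}}\omega=ab-\langle\xi\eta\rangle,\qquad \frac{\omega_{xx}+2a\omega_x}\omega=\langle\xi^2\rangle-a^2,\qquad \frac{\omega_{yy}+2b\omega_y}\omega=\langle\eta^2\rangle-b^2 .
\tag{3.9}
$$

All three follow from $\omega_x/\omega=1/D-a$ and $\omega_y/\omega=-1/D-b$.

For the $tt$ equation we use $R^t{}_t=-\Box\ln\sqrt{|g_{tt}|}$, where

$$
\Box\ln\sqrt{|g_{tt}|}=J\left[\partial_x\frac{G(a-1/D)}{D^2}+\partial_y\frac{Y'/2-Y(b-1/D)}{D^2}\right].
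\tag{3.10}
$$

The $P$ term is $J$ times (3.8) minus $J$ times the average of (3.7), and so equals $\langle\mathcal E\rangle$. The other two terms are

$$
\lambda\rho^2\big[3-6aD+(4a^2-\langle\xi^2\rangle)D^2\big]=-\lambda U(X),
$$

$$
\tilde\lambda\rho^{-2}\big[3+6bD+(4b^2-\langle\eta^2\rangle)D^2\big]=-\tilde\lambda U(X^{-1}).
$$

Hence $R^t{}_t=V-\langle\mathcal E\rangle$, as required. The exchange $x\leftrightarrow y$, $P\to-P$, $\lambda\leftrightarrow\tilde\lambda$ gives $R^\varphi{}_\varphi=V+\langle\mathcal E\rangle$. This completes the verification.

### B. Duality and comparison with the literature

The case $(\lambda,\tilde\lambda)=(g^2,0)$ solves the supergravity equations directly, and we call it the *magnetic branch*. The case $(0,g^2)$ does so after the duality $X_I\to X_I^{-1}$, $\mathcal F^I\to X_I^{-2}\star\mathcal F^I$, and we call it the *electric branch*. Both have $\mathcal F^I\wedge\mathcal F^J=0$.

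The solution of [12] is the magnetic branch with weights (2.3) and

$$
h_0=1,\qquad h_1=1+Ar_0z,\qquad Y=A^2h_1\Delta_y,\qquad G=A^2h_1\Delta_x .
\tag{3.11}
$$

Here $A$, $r_0$ and $\Delta_{x,y}$ are the quantities used there, and $t$ and $\varphi$ are rescaled by $A^2$.

The electric branch reproduces [10] for two arbitrary weights and for four equal weights. Our ansatz is modeled on that work, where its Möbius invariance is also noted. If all $h_I$ coincide, the scalars are constant and we recover the charged and vacuum AdS C-metrics.

For equal weights without gauging, a C-metric with arbitrarily many charges was given in [8]. Nonaccelerating AdS black holes with arbitrarily many charges were studied in [15]. Neutral single-scalar solutions with a twisting congruence appear in [1,16].

## IV. Physical properties of the solution

Except in section IV D, the results below hold for every potential (2.6), and hence for both branches.

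### A. Infinity and singularity

We require compact angular sections. Thus $G$ has simple zeros $x_-<x_+$ and is positive between them, and all $h_I$ are positive on $[x_-,x_+]$. These zeros are the two axes. We consider the region $y<x$, since the other side is obtained by $z\to-z$.

A Möbius transformation sends a point slightly beyond $x_+$ to infinity. We can then normalize

$$
h_I=z-e_I,\qquad e_{\max}\equiv\max_Ie_I<x_-,\qquad q_I^2=P(e_I).
\tag{4.1}
$$

The solution has scalar hair unless all the $e_I$ are equal.

At $y=x$ we have $X_I=1$ and $\hat g^{\mu\nu}\partial_\mu\omega\,\partial_\nu\omega=g^2$. This surface is the conformal boundary of an asymptotically locally AdS spacetime.

Apart from the axes, the geometry is regular for $y>e_{\max}$. At a zero of $Y$, the coordinate $dv=dt+H\,dy/Y$ brings the first factor of $\hat g$ to the analytic form $-YH^{-2}dv^2+2H^{-1}dv\,dy$, and the matter fields are analytic as well.

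For a hairy solution, $y=e_{\max}$ is a curvature singularity. Indeed, $R^t{}_t$ and $R^\varphi{}_\varphi$ are eigenvalues of the Ricci tensor, and

$$
R-2R^t{}_t-2R^\varphi{}_\varphi=\frac{2D^2}{H(x)H(y)}\Big[Y(\langle\eta^2\rangle-b^2)+G(\langle\xi^2\rangle-a^2)\Big].
\tag{4.2}
$$

The bracket is a function of $y$ plus a nonconstant function of $x$, so it cannot tend to zero for all $x$. Since $H(e_{\max})=0$, the expression is unbounded.

Now $Y(x_-)=g^2H(x_-)^2>0$. If $Y$ has no zero in $(e_{\max},x_-)$, radial light rays with $x$ near $x_-$ connect the singularity to infinity. Otherwise, let $y_h$ be the largest such zero. Then $y=y_h$ is a regular Killing horizon with compact sections, which hides the singularity in every direction. As in [12], we call the solution a *black hole* precisely in this case.

### B. Shape of the structure function

Both structure functions are determined by

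$$
K(z)=\frac{G}{H^2}=\lambda-\frac P{H^2},\qquad Y=H^2(g^2-K).
\tag{4.3}
$$

The axes lie at $K=0$ and the horizons at $K=g^2$. Define

$$
\Psi\equiv-H^2K'=P'-4P\Big\langle\frac1{z-e}\Big\rangle=S(z)-4\Big\langle\frac{q^2}{z-e}\Big\rangle ,
\tag{4.4}
$$

where $S=P'-4\langle C\rangle$. The cubic terms of $S$ cancel, so $S$ has degree at most two. Let $S_2$ be its quadratic coefficient.

If $\Psi$ vanishes at two points $z_1,z_2>e_{\max}$, its second divided difference gives

$$
\Psi=(z-z_1)(z-z_2)\,m(z),\qquad m(z)=S_2-4\Big\langle\frac{q^2}{(z_1-e)(z_2-e)(z-e)}\Big\rangle .
\tag{4.5}
$$

On $z>e_{\max}$, the function $m$ is constant if all charges vanish, and strictly increasing otherwise.

A black hole has points $e_{\max}<y_h<x_-<x_+$ with

$$
K(y_h)=g^2,\qquad K(x_\pm)=0,\qquad K'(y_h)\le0,\qquad K'(x_-)>0 .
\tag{4.6}
$$

Conversely, assume only (4.6). Then $K$ has a negative minimum at some $z_1\in(y_h,x_-)$ and a positive maximum at some $z_2\in(x_-,x_+)$, so (4.5) applies. The two inequalities in (4.6) give $m(y_h)\ge0$ and $m(x_-)>0$. Hence $m>0$ for all $z>y_h$, and

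$$
K'<0\ \text{ on }(y_h,z_1),\qquad K'>0\ \text{ on }(z_1,z_2),\qquad K'<0\ \text{ on }(z_2,\infty).
\tag{4.7}
$$

It follows that $G>0$ between the axes, that $x_+$ is a simple zero, and that $Y>0$ on $(y_h,x_-]$. Thus *the conditions (4.6) are necessary and sufficient for a black hole, and every black hole obeys (4.7).*

### C. Conical singularity

If $\varphi$ has period $\Delta\varphi$, the cone angles at the axes are $\kappa_\pm\Delta\varphi$, where

$$
\kappa_\pm=\frac{|G'(x_\pm)|}{2H(x_\pm)}=\frac{|\Psi(x_\pm)|}{2H(x_\pm)} .
\tag{4.8}
$$

To compare them, define on $z>z_1$

$$
\zeta=\frac{z-z_2}{\sqrt H},\qquad \mu=\frac{m(z)(z-z_1)}{\sqrt H},\qquad \nu=H\mu\zeta'=m(z)\Big\langle(z_2-e)\frac{z-z_1}{z-e}\Big\rangle .
\tag{4.9}
$$

We have $\zeta'=H^{-1/2}\langle(z_2-e)/(z-e)\rangle>0$. Each ratio $(z-z_1)/(z-e_I)$ is positive and strictly increasing, because $z_1>e_I$. Therefore $\mu$ and $\nu$ are positive and strictly increasing.

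Moreover, $\Psi/H=\mu\zeta$ and $-K'=\mu^2\zeta\zeta'/\nu$. Integrating from $z_2$ to each axis gives

$$
K(z_2)=\int_{z_2}^{x_+}\frac{\mu^2}{\nu}\zeta\zeta'\,dz<\frac{\mu(x_+)^2\zeta(x_+)^2}{2\nu(z_2)}=\frac{2\kappa_+^2}{\nu(z_2)},
$$

$$
K(z_2)=\int_{x_-}^{z_2}\frac{\mu^2}{\nu}|\zeta|\zeta'\,dz>\frac{\mu(x_-)^2\zeta(x_-)^2}{2\nu(z_2)}=\frac{2\kappa_-^2}{\nu(z_2)} .
$$

We conclude that *every black hole in the family satisfies*

$$
\kappa_+>\kappa_- .
\tag{4.10}
$$

The two axes are never both smooth. If $x_+$ is made smooth, then $x_-$ carries a string of positive tension with deficit angle $2\pi(1-\kappa_-/\kappa_+)$.

It was observed in [10] that the STU C-metric is free of conical singularities in a range of parameters. By (4.10), none of those solutions is a black hole with a compact horizon. For pairwise equal STU charges, the obstruction was also found in [11]. The smooth eight-charge black holes reported there are dyonic and lie outside the present family.

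### D. Causal structure: neutral case

Let all $q_I$ vanish and let the solution be a hairy black hole. Then $P$ is a nonzero polynomial that vanishes at every $e_I$, and at least two of the $e_I$ are distinct.

On the electric branch, $P=-H^2K$ also vanishes at $x_\pm$ and somewhere in $(y_h,z_1)$. This makes five zeros, which is impossible. The electric branch therefore contains no neutral hairy black hole, in agreement with [12].

On the magnetic branch, $P=Y$ vanishes at $y_h$. If $K(z_2)\ge g^2$, it would have two more zeros between the axes, counted with multiplicity. This again makes five. Hence $K(z_2)<g^2$, and $P>0$ for all $z>y_h$.

Since $m$ is now a positive constant, $\Psi=S$ is a quadratic that is positive for all $z<z_1$. In particular $P'(y_h)=\Psi(y_h)>0$. At any other real zero $d$ of $P$, (4.4) gives

$$
0<\Psi(d)=(1-4W)P'(d),
\tag{4.11}
$$

where $W\ge0$ is the total weight of the indices with $e_I=d$.

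By moving the point at infinity if necessary, we may assume that $P$ has degree four. Three of its zeros are real, so all four are. They are simple by (4.11), and we label them $d_1<d_2<d_3<y_h$. The signs of $P'$ at $d_1,d_2,d_3$ are $-,+,-$. The corresponding weights therefore satisfy

$$
W_1>\tfrac14,\qquad W_2<\tfrac14,\qquad W_3>\tfrac14,\qquad W_1+W_2+W_3=1 .
\tag{4.12}
$$

Now send $(d_1,d_2,d_3)$ to $(-\infty,-1,0)$. The indices fall into three groups, with $h_I=1$, $h_I=z+1$ and $h_I=z$. The second group may be empty. In this chart

$$
H=(z+1)^{2W_2}z^{2W_3},\qquad P=c\,z(z+1)(z-y_h),\qquad c>0,\quad y_h>0,
\tag{4.13}
$$

and

$$
\begin{aligned}
\Psi/c&=z(z+1)-(z-y_h)\big[(4W_3-1)(z+1)-(1-4W_2)z\big]\\
&=(4W_1-1)z^2-\big[4W_3-2-(2-4W_1)y_h\big]z+(4W_3-1)y_h .
\end{aligned}
\tag{4.14}
$$

If $W_3\le1/2$, the first line is positive for all $z>y_h$, which contradicts $\Psi(z_1)=0$. Hence

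$$
W_3>\tfrac12,\qquad W_1>\tfrac14 .
\tag{4.15}
$$

By the second line, $\Psi$ has two distinct positive zeros $z_1<z_2$ exactly when

$$
4W_3-2>(2-4W_1)\,y_h+2\sqrt{(4W_1-1)(4W_3-1)\,y_h}\,.
\tag{4.16}
$$

This holds on a nonempty interval $0<y_h<y_*$. Finally, $K(z_1)<0<K(z_2)$ is equivalent to

$$
\frac{P(z_2)}{H(z_2)^2}<g^2<\frac{P(z_1)}{H(z_1)^2}.
\tag{4.17}
$$

These conditions are also sufficient. Given (4.15), the first line of (4.14) is positive on $(0,y_h]$, so both zeros exceed $y_h$. The function $P/H^2$ rises from zero at $y_h$ to a maximum at $z_1$, and then falls to a positive minimum at $z_2$. After that it grows without bound, like $z^{4W_1-1}$. Thus (4.17) defines a nonempty interval of $c$. For every $c$ in this interval, $K$ has simple zeros $x_-\in(z_1,z_2)$ and $x_+>z_2$, and is positive between them.

We conclude that *the neutral hairy black holes of the two supergravity branches are exactly the magnetic solutions (4.13) subject to (4.15)–(4.17). Each has a nondegenerate event horizon, no inner horizon and no acceleration horizon. They exist if and only if some subset of the weights has a sum strictly between $1/2$ and $3/4$.* For the last statement, (4.15) gives $1/2<W_3<3/4$. Conversely, any such subset can serve as the third group, with its complement as the first.

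At each fixed $x$, the exterior has a timelike infinity and a single horizon, as for Schwarzschild-AdS. At one end of the interval (4.17) the axes merge at $z_2$, and $\kappa_+/\kappa_-\to1$. At the other end $x_-\to z_1$, and $\kappa_+/\kappa_-\to\infty$. Every deficit angle between $0$ and $2\pi$ therefore occurs.

The criterion on the weights can be made explicit. By taking complements, it fails exactly when no subset has its sum in $(1/4,1/2)$. It certainly fails if some weight is at least $3/4$, or if all weights are multiples of $1/4$.

Suppose that it fails and that all weights are below $3/4$. Then each weight either equals $1/2$ or is at most $1/4$. The latter weights, if there are any, add up to at least $1/2$. If one of them equals $1/4$ and another is smaller, their sum lies in $(1/4,1/2)$. If all of them are smaller than $1/4$, the first partial sum exceeding $1/4$ lies in $(1/4,1/2)$. So they all equal $1/4$. Hence *neutral hairy black holes occur in the family exactly when all $w_I<3/4$ and the weights are not $(\frac12,\frac12)$, $(\frac12,\frac14,\frac14)$ or $(\frac14,\frac14,\frac14,\frac14)$.*

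For the model (2.3), this means $1/\sqrt3<\alpha<\sqrt3$ with $\alpha\ne1$. As an example, take $\alpha^2=5/3$, $h_0=1$ and $h_1=z$, so that $H=z^{5/4}$. Choose

$$
Y=\frac{g^2}{10}\,y\,(y^2+25y-36).
\tag{4.18}
$$

Then

$$
G=\frac{g^2}{10}\,x\,(\sqrt x+1)(\sqrt x-2)(\sqrt x-3)(6-\sqrt x).
\tag{4.19}
$$

The axes are $x_-=9$ and $x_+=36$, and the singularity is at $y=0$. The horizon $y_h=(\sqrt{769}-25)/2$ lies between $1$ and $2$, and $Y>0$ everywhere outside it.

This example shows where the argument of [12] fails. That argument intersects the graph of the quadratic $\Delta_y$ with the graph of a power of $h_1$. It treats a possible third intersection as inessential, and infers that the zeros of $\Delta_y$ lie between the axes. Here the graphs of $z^2+25z-36$ and $10z^{3/2}$ meet at $z=4,9,36$, and both zeros of the quadratic lie to the left of all three points.

The limit of zero acceleration is also continuous. In the $(r,x)$ coordinates of [12], the structure functions are analytic in $A$ at $A=0$. The simple zeros that mark the axes and the horizon of the black hole of [3] therefore persist for small $A$.

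### E. Causal structure: charged solution

For general charges, fix the weights and any points $e_I<y_h<x_-<x_+$. The equalities in (4.6) prescribe three values of $P$:

$$
P(y_h)=-\tilde\lambda H(y_h)^2,\qquad P(x_\pm)=\lambda H(x_\pm)^2 .
$$

If $P_*$ is the quadratic with these values, then

$$
P=P_*+(z-y_h)(z-x_-)(z-x_+)(c_1z-c_0).
\tag{4.20}
$$

By section IV B, *this is a black hole with horizon $y_h$ and axes $x_\pm$ if and only if*

$$
P(e_I)\ge0\ \text{ for all }I,\qquad \Psi(y_h)\ge0,\qquad \Psi(x_-)<0 .
\tag{4.21}
$$

These inequalities are linear in $(c_0,c_1)$, so they define a convex polygonal region of the plane. The region is never empty. If $c_1z-c_0=c(z-y')$ with $e_{\max}<y'<y_h$, all the inequalities hold strictly for large $c$. Charged black holes therefore exist in every model and on both branches.

By (4.7), the exterior falls into exactly one of three types:

- (I) If $K(z_2)>g^2$, there are two nondegenerate acceleration horizons, with $y_h<x_-<y_2<y_3<x_+$.
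- (II) If $K(z_2)=g^2$, there is one degenerate acceleration horizon, with $y_h<x_-<z_2<x_+$.
- (III) If $K(z_2)<g^2$, there is no acceleration horizon.

This proves, for all weights and charges, the ordering obtained in [12] for $\alpha=1/\sqrt3$. At fixed $x$, the conformal diagram outside $y_h$ depends only on this ordering and on the position of $x$ within it. It is therefore the same as for the AdS C-metric [5,6].

Behind the event horizon, $m$ changes sign at most once, so there is at most one inner horizon. There is exactly one if the event horizon is nondegenerate and $Y(e_{\max})=P(e_{\max})>0$.

## V. Summary

We have constructed the C-metric (3.2)–(3.4) for every prepotential (2.2), and have classified its black holes with compact horizons. The neutral ones are given by (4.13) and (4.15)–(4.17), and the charged ones by (4.20) and (4.21). In particular, scalar hair alone suffices to hide the singularity of an accelerating black hole, although a string is always needed. Table I collects the results for the model of [12].

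| | $0<\alpha\le\frac1{\sqrt3}$ | $\frac1{\sqrt3}<\alpha<1$ | $\alpha=1$ | $1<\alpha<\sqrt3$ | $\alpha\ge\sqrt3$ |
|---|---|---|---|---|---|
| Neutral, with hair | no | yes | no | yes | no |
| Charged | yes | yes | yes | yes | yes |
| Supersymmetric (A3), no acceleration horizon | yes | yes | no | yes | yes |
| Free of conical singularities | no | no | no | no | no |

*Table I. Existence of black holes on the magnetic branch for the weights (2.3).*

The classification concerns this family of exact solutions, and not all solutions of the theory. The neutral black holes are absent in the STU model and its truncations, and we know of no higher-dimensional origin for them.

Several questions remain open. The scalars vanish linearly in $x-y$ at infinity, so their slower fall-off mode is present and depends on the angle. A treatment of thermodynamics will have to specify the corresponding boundary conditions. We have not examined stability, and we note that the nonaccelerating black hole of [3] is unstable. It would also be interesting to extend the rotating STU solutions of [11] to general weights.

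## Appendix A: Supersymmetry

For real scalars, the Killing spinor equations of [14] take the form

$$
\Big[\nabla_\mu+\tfrac i4\langle X^{-1}\mathcal F_{\nu\rho}\rangle\gamma^{\nu\rho}\gamma_\mu+\tfrac g2\langle X\rangle\gamma_\mu-ig\langle\mathcal A_\mu\rangle\Big]\epsilon=0,
\tag{A1}
$$

$$
\Big[\gamma^\mu\partial_\mu\sigma_I-gX_I-\tfrac i2X_I^{-1}\mathcal F^I_{\mu\nu}\gamma^{\mu\nu}\Big]\epsilon\simeq0 .
\tag{A2}
$$

For $n_V=1$ these are the equations used in [12], where the integrability conditions were shown to make $h_1\Delta_y$ a perfect square. We now solve them for all weights.

On the magnetic branch, in the chart (4.1), take

$$
P=Q^2,\qquad q_I=Q(e_I),\qquad Q=Q_2z^2+Q_1z+Q_0 .
\tag{A3}
$$

Put $u=Q/H$, so that $K=g^2-u^2$, and write $u(x)=g\cos\theta$. For $\hat g$ we use the frame

$$
\hat e^0=u(y)\,dt,\qquad \hat e^1=\frac{dy}{Q(y)},\qquad \hat e^2=\frac{dx}{\sqrt G},\qquad \hat e^3=g\sin\theta\,d\varphi .
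$$

Its spin connection has components $\varpi^{01}=Q(y)u'(y)\,dt$ and $\varpi^{23}=H(x)u(x)u'(x)\,d\varphi$. Let $\Gamma=i\gamma^{23}$. Since $Q$ is quadratic, the orthonormal components of the flux obey

$$
X_I^{-1}\mathcal F^I_{23}=\omega q_I(\eta_I-\xi_I)=\omega\big[Q(y)\eta_I-Q(x)\xi_I+Q_2D\big].
\tag{A4}
$$

Using (3.5), the operator in (A2) is

$$
\simeq\omega\Big[\eta_IQ(y)(\gamma^1-\Gamma)-gH(x)\xi_I\big(\sin\theta\,\gamma^2-\cos\theta\,\Gamma-1\big)\Big].
$$

Equation (A2) is therefore solved by the two compatible projections

$$
\gamma^1\epsilon=\Gamma\epsilon,\qquad (\sin\theta\,\gamma^2-\cos\theta\,\Gamma)\epsilon=\epsilon .
\tag{A5}
$$

Next set $\epsilon=\omega^{-1/2}\hat\epsilon$. With (A4) and (A5), equation (A1) becomes

$$
\hat\nabla_\mu\hat\epsilon-ig\langle\mathcal A_\mu\rangle\hat\epsilon+\tfrac12\Big[aQ(x)+bQ(y)-\frac{Q(x)-Q(y)}D\pm\big(bQ(y)-aQ(x)+Q_2D\big)\Big]\hat\gamma_\mu\Gamma\hat\epsilon=0 .
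\tag{A6}
$$

The upper sign applies to $\mu=t,y$, and the bracket then equals $-H(y)u'(y)$. The lower sign applies to $\mu=x,\varphi$, and the bracket then equals $-H(x)u'(x)$.

Because $(Hu')'(x)=2\langle q\xi^2\rangle$, we may choose the gauge $\langle\mathcal A\rangle=\frac12H(x)u'(x)\,d\varphi$. The $t$ and $\varphi$ components of (A6) then reduce, by (A5), to $\partial_t\hat\epsilon=\partial_\varphi\hat\epsilon=0$. The other two read

$$
\partial_y\hat\epsilon=\frac{u'(y)}{2u(y)}\hat\epsilon,\qquad \partial_x\hat\epsilon=-\frac{\theta'}2\gamma^2\Gamma\hat\epsilon .
$$

They are solved by

$$
\epsilon=\sqrt{|u(y)|/\omega}\;\exp\!\big(-\tfrac12\theta\,\gamma^2\Gamma\big)\epsilon_0,\qquad \gamma^1\epsilon_0=\Gamma\epsilon_0=-\epsilon_0 ,
\tag{A7}
$$

with $\epsilon_0$ constant. This spinor satisfies (A5), so the solution (A3) preserves at least a quarter of the supersymmetry.

Suppose that (A3) is a black hole. Then $Q(y_h)=0$, and we choose the sign of $Q$ so that $u(x_-)=g$. By (4.7), $u'(x_-)<0$ and there are two possibilities:

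- If $u(z_2)=0$, then $u(x_+)=-g$ and $u'(x_+)<0$. The exterior is of type (II).
- If $u(z_2)>0$, then $u(x_+)=g$ and $u'(x_+)>0$. The exterior is of type (III).

In both cases $\kappa_\pm=gH|u'|$, evaluated at $x_\pm$. The horizon is a spindle if $\kappa_\pm\Delta\varphi=2\pi/n_\pm$ with coprime integers $n_\pm$, and (4.10) forces $n_->n_+$. The R-symmetry flux through the horizon is

$$
\frac g\pi\int\langle\mathcal F\rangle=\frac1{n_-}\mp\frac1{n_+},
\tag{A8}
$$

with the upper sign in the first case. The two cases are thus the anti-twist and the twist of [17]. The anti-twist always comes with an acceleration horizon, as found in special cases in [18]. In the twist case the boundary is a regular $\mathbb R\times\text{spindle}$, as anticipated in [19].

It remains to decide when the twist occurs. It requires three solutions of $u=g$, namely $x_\pm$ and one in $(y_h,z_1)$. This is impossible for $n_V=0$ and for the weights $(\frac12,\frac12)$, since $H$ is then quadratic.

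In every other model, omitting the smallest weight leaves a subset of total weight $W\in(1/2,1)$. Take $h_I=z$ on this subset, $h_I=1$ for the remaining index, and $Q=c(z+1)(z-y_h)$ with $c>0$ and $0<y_h<1$. Then

$$
\frac{zu'}u=\frac z{z-y_h}+\frac z{z+1}-2W .
$$

This is positive just above $y_h$ and at large $z$. At $z=\sqrt{y_h}$ it tends to $1-2W<0$ as $y_h\to0$. For small $y_h$, the function $u$ therefore has a maximum followed by a positive minimum, and then grows like $z^{2-2W}$.

Choosing $c$ so that $g$ lies between the two critical values gives a black hole with twist. As in section IV D, the ratio $\kappa_+/\kappa_-$ takes every value in $(1,\infty)$. Hence *every model except $n_V=0$ and $(\frac12,\frac12)$ has supersymmetric black holes with twist and without an acceleration horizon, for every spindle with $n_->n_+$.* We have not imposed quantization of the individual fluxes. For the STU weights, the local solution is the magnetic dual of the one in [10], which was proposed in [17] as the origin of the multi-charge spindle geometries.
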